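\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\gr}{gr}
\newcommand{\ff}{\mathbf f}
\newcommand{\bt}{\mathbf t}
\newcommand{\bz}{\mathbf z}
\newcommand{\bT}{\mathbf T}
\newcommand{\fa}{\mathfrak a}
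\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}

\begin{document}
\title{Unobstructedness and Rigidity of Residual Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buchweitz's unobstructedness theorem is extended from linkage to residual
intersections. Let $J$ be any residual intersection of a licci ideal in a power
series ring $R$ over a field. Then $R/J$ is a specialization of a rigid algebra.
If $R/J$ is Gorenstein in codimension two, it is unobstructed and all of its
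deformations are residual intersections. If it is reduced and Gorenstein in
codimension three, its second cotangent module vanishes. Both bounds are sharp.
\end{abstract}

\maketitle

\section{Introduction}

Linkage is one of the few general sources of unobstructed singularities. The basic
theorem is due to Buchweitz \cite{Buc}:
\begin{quote}
If $I$ is a licci ideal of $R=k\ps{x_1,\dots,x_n}$ and $A=R/I$ is reduced, then
$I\otimes_R\omega_A$ is Cohen--Macaulay. In particular $T^2(A/k,A)=0$.
\end{quote}
Together with the work of Herzog \cite{Her}, it shows that a licci algebra is a
specialization of a rigid algebra, which accounts for all of its deformations.
Kustin and Miller \cite{KM} proved that sufficiently generic links preserve rigidity,
and Huneke and Ulrich \cite{HU87} proved that the generic link of a Cohen--Macaulay
ideal is a deformation of every link. These facts underlie the structure theory of
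licci ideals, see for instance \cite{GNW}.

For residual intersections, the last of these statements has well developed
analogues. Huneke and Ulrich \cite{HU88} deform the residual intersections of a licci
ideal to generic ones. Hassanzadeh and Vasconcellos \cite[Corollaries 4.8 and
4.9]{HV}, who take the theorems of Buchweitz and Kustin--Miller as their motivation,
show that the generic $s$-residual of $I$ deforms every $s$-residual intersection if
$s\le\htt(I)+1$, or if $I$ satisfies suitable depth conditions. These results supply
one deformation. They leave open whether it is rigid, whether there are other
deformations, and whether there are obstructions. Buchweitz's theorem does not apply,
since a residual intersection of a licci ideal need not be licci, even when it is
Gorenstein (Example \ref{ex:pf}).

This paper answers the three questions for every licci ideal, every $s$ and every
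field. Let $I\subset R$ be licci, let $J=\fa:I$ be an $s$-residual intersection with
$s>\htt(I)\ge2$, and set $B=R/J$. Theorem \ref{main} contains the following.
\begin{quote}
The ring $B$ is a specialization of a \textbf{rigid} generic residual intersection
$\tilde B$. If $B$ is Gorenstein in codimension two, then $B$ is
\textbf{unobstructed}, and every deformation of $B$ is a residual intersection
induced from $\tilde B$. If $B$ is reduced and Gorenstein in codimension three, then
$T^2(B/k,B)=0$. If $B$ is Gorenstein, then $J/J^2$ is Cohen--Macaulay.
\end{quote}
No $G_s$ condition is imposed and $J$ need not be geometric. Neither codimension can
be lowered (Example \ref{ex:pinkham}). The $R$-module $I/\fa$ behaves better still:
it is unobstructed as soon as $B$ is generically Gorenstein. The excluded cases are
classical, since $J$ is licci if $s=\htt(I)$ and is a complete intersection if
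$\htt(I)=1$. Among the consequences are the Kustin--Miller theorem for generic
residuals (Corollary \ref{cor:rigid}) and the smoothness of the Hilbert scheme at
residual intersections (Corollary \ref{cor:hilb}).

The closest earlier results concern the case $\htt(I)=2$, in which $J$ is an ideal of
maximal minors. There the rigidity of the generic ring is classical
\cite[Section 15]{BV}, and the graded deformations were determined by Kleppe
\cite{Kl14}, from whom we take the idea of deforming a module before deforming the
ring. In that case every deformation of the module is visibly a deformation of a
matrix; in larger height there is no such description to start from. Kleppe
\cite{Kl07} has also studied Gorenstein quotients of licci algebras defined by
sections of modules of small rank, assuming the vanishing of certain Ext groups.

The proof goes through the blow-up of $I$. Theorem \ref{invariance}, which is the
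main new step, shows that four properties of the Rees algebra and of the module
$I\otimes\gr_I(R)$ are invariant under double linkage. As in Huneke's treatment of
Koszul homology \cite{Hun}, one factors out $\htt(I)-1$ elements, after which the two
ideals become isomorphic modules. It follows that every licci ideal has a rigid
deformation with these properties (Proposition \ref{model}). A Koszul--\v Cech
argument, modelled on the residual approximation complexes of \cite{Has}, carries them
to the generic residual in Propositions \ref{W} and \ref{KS}. The duality theorem of
\cite{CNT} then allows one to specialize to an arbitrary residual intersection.

\section{Preliminaries}

Throughout, $k$ is an arbitrary field and $(R,\fm)$ is a power series ring over $k$ in
finitely many variables. We write $\mu$ for the minimal number of generators, and MCM
for ``maximal Cohen--Macaulay or zero''. Our general references are \cite{BH} and
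\cite{Mat}.

Let $I$ be an ideal of height $g$ and let $s\ge g$.
\begin{itemize}
\item $I$ is \emph{licci} if it is joined to a complete intersection by finitely many
links.
\item An \emph{$s$-residual intersection} of $I$ is a proper ideal $J=\fa:I$ of height
at least $s$, where $\fa\subset I$ is generated by $s$ elements. It is
\emph{geometric} if $\htt(I+J)>s$.
\item $I$ is \emph{strongly Cohen--Macaulay} if its Koszul homology modules are MCM
modules over $R/I$. It satisfies $G_\infty$ if $\mu(I_\fp)\le\htt\fp$ for all primes
$\fp\supseteq I$.
\item A pair $(R\ps{\bt},\tilde I)$ is a \emph{deformation} of $(R,I)$ if the
variables $\bt$ form a regular sequence on $R\ps{\bt}/\tilde I$ and $\tilde I$ maps
onto $I$ under $\bt\mapsto0$.
\end{itemize}

Let $\Lambda$ be an Artinian local $k$-algebra with residue field $k$, and set
$R_\Lambda=R\otimes_k\Lambda$. A \emph{deformation over $\Lambda$} of a finitely
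generated $R$-module $N$ is a $\Lambda$-flat $R_\Lambda$-module $N_\Lambda$ with an
identification $N_\Lambda\otimes_\Lambda k=N$. A deformation of an ideal $J$ is an
ideal $J_\Lambda$ such that $R_\Lambda/J_\Lambda$ is a deformation of $B=R/J$; every
deformation of the algebra $B$ has this form. We call $N$, or $B$,
\emph{unobstructed} if its deformations lift along all surjections
$\Lambda'\to\Lambda$.

Let $\Der(R)$ be the free module on the partial derivatives. The algebra $B$ is
\emph{rigid} if $T^1(B/k,B)$, the cokernel of $\Der(R)\to\Hom_R(J,B)$, is zero.
Equivalently, every deformation of $J$ over the dual numbers $k[\varepsilon]$ is
carried to $JR[\varepsilon]$ by an automorphism $1+\varepsilon D$. The module
$T^2(B/k,B)$ is computed from the presentation $B=R/J$ as in \cite{LS}. If $B$ is
Cohen--Macaulay and generically a complete intersection, it equals
$\Ext^1_B(J/J^2,B)$.

For a finitely generated graded module $E$ over $P=R[T_1,\dots,T_r]$, let $H^i_+(E)$
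be its local cohomology with support in $(\bT)=(T_1,\dots,T_r)$. One writes
$\reg E\le a$ if $H^i_+(E)_j=0$ for $i+j>a$. This is equivalent to the vanishing of
the Koszul homology $H_i(\bT;E)_j$ for $j>i+a$, and also to the $i$-th module of the
minimal free resolution of $E$ being generated in degrees at most $i+a$ for all $i$
\cite{BCV}. Regularity does not change modulo an $E$-regular linear form.

The next theorem lists the known results that will be used.

\begin{Theorem}\label{known}
\begin{enumerate}[(i)]
\item A licci ideal $I$ is strongly Cohen--Macaulay {\normalfont\cite[Theorem
1.14]{Hun}}. Hence so is $I/(\alpha)\subset R/(\alpha)$ for any regular sequence
$\alpha$ in $I$, because it has the same Koszul homology.
\item Let $I=(f_1,\dots,f_r)$ be a strongly Cohen--Macaulay ideal of positive height
in a Gorenstein local ring, and assume $G_\infty$. Then the Rees algebra $\cR$ equals
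$\Sym(I)$ and is Cohen--Macaulay, and $G=\cR/I\cR$ is Gorenstein. These algebras are
resolved by the approximation complexes, whose $i$-th terms are $Z_i[\bT](-i)$ and
$H_i[\bT](-i)$, where $Z_i$ and $H_i$ are the Koszul cycles and homology
{\normalfont\cite{HSV1,HSV2}}. In particular $\reg\cR=\reg G=0$.
\item Let $I\subset R$ be strongly Cohen--Macaulay of height $g$, let $J=\fa:I$ be an
$s$-residual intersection, $B=R/J$ and $M_j=\Sym^j_B(I/\fa)$. Then $B$ is
Cohen--Macaulay of codimension $s$ and $\omega_B=M_{s-g+1}$. For $0\le j\le s-g+1$, the
$B$-module $M_j$ is faithful and MCM, and the multiplication
$M_j\otimes M_{s-g+1-j}\to\omega_B$ is a perfect pairing
{\normalfont\cite[Theorems 4.5 and 6.7]{CNT}}. In particular, $B_\fq$ is Gorenstein if
and only if $(I/\fa)_\fq$ is cyclic.
\item Let $I$ and $L$ be Cohen--Macaulay ideals of $R$ linked by $\beta$. Let
$\tilde I$ be a deformation of $I$, in $R\ps{\bt}$ or in $R[\varepsilon]$, and lift
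$\beta$ to $\tilde\beta\subset\tilde I$. Then $\tilde L=(\tilde\beta):\tilde I$ is a
deformation of $L$, and $\tilde I=(\tilde\beta):\tilde L$
{\normalfont\cite{Buc}, \cite[Section 2]{HU87}}.
\end{enumerate}
\end{Theorem}

We need a strengthening of $G_\infty$. An ideal $I$ of height $g$ in a
Cohen--Macaulay ring satisfies $(\ast)$ if
\begin{equation}\tag{$\ast$}
\htt\fp\ \ge\ 2\mu(I_\fp)-g\qquad\text{for all primes }\fp\supseteq I.
\end{equation}

\begin{Lemma}\label{height}
Let $I=(f_1,\dots,f_r)\subset R$ have height $g$ and satisfy $(\ast)$. Let $U$ be an
$r\times t$ matrix of indeterminates, $S$ a flat Noetherian $R[U]$-algebra and $\fq$ a
prime of $S$. Set $\nu=\mu\big((IS/(\ff U))_\fq\big)$.
\begin{enumerate}[(i)]
\item If $\nu=1$, then $\htt\fq\ge t$. If in addition $I\subseteq\fq$, then
$\htt\fq\ge t+1$.
\item If $\nu\ge2$, then $\htt\fq\ge2(t+\nu)-g$.
\end{enumerate}
\end{Lemma}

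\begin{proof}
Let $\fp$ be the contraction of $\fq$ to $R$, let $\mu=\mu(I_\fp)$ and
$\delta=t-\mu+\nu$. Over $k(\fp)[U]$, the module $IR[U]/(\ff U)$ becomes the cokernel
of a generic $\mu\times t$ matrix, whose rank at $\fq$ is $\mu-\nu$. Thus $\delta\ge0$.
The minors of size $\mu-\nu+1$ generate an ideal of height $\nu\delta$, so flatness
gives $\htt\fq\ge\htt\fp+\nu\delta$. If $I\not\subseteq\fp$ and $\nu\neq0$, then
$\mu=\nu=1$ and $\delta=t$. If $I\subseteq\fp$, then $\htt\fp\ge2\mu-g\ge\mu$. The
bound is then at least $\mu+\delta=t+1$ for $\nu=1$, and at least
$2(\mu+\delta)-g=2(t+\nu)-g$ for $\nu\ge2$.
\end{proof}

We end the section with the form of the Kodaira--Spencer criterion to be used. Let
$S=R\ps{\bt}$, and let $\tilde N=S^r/\tilde Z$ be a module on which $\bt$ is a regular
sequence. Then $N=\tilde N/\bt\tilde N$ equals $R^r/Z$ with $Z=\tilde Z/\bt\tilde Z$.
Letting derivations act on $S^r$ coordinatewise, define
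\begin{gather*}
\kappa_N:\Der(S)\oplus\Hom_S(S^r,N)\longrightarrow\Hom_S(\tilde Z,N)=\Hom_R(Z,N),\\
\kappa_N(D,\psi)(z)=\overline{Dz}+\psi(z).
\end{gather*}
The list $\bt$ may be empty. A \emph{substitution} is a continuous $k$-algebra map
$\varphi$ from $S$ to $R_\Lambda$, or to a power series ring $R\ps{\bz}$, that lifts
the projection $S\to R$. We write $\varphi^*$ for base change along $\varphi$.

\begin{Lemma}\label{subst}
\begin{enumerate}[(i)]
\item For every substitution $\varphi:S\to R_\Lambda$, the module $\varphi^*\tilde N$
is a deformation of $N$, and $\Tor^S_i(\tilde N,R_\Lambda)=0$ for $i>0$.
\item If $\kappa_N$ is surjective, then every deformation of $N$ over $\Lambda$ is
isomorphic to some $\varphi^*\tilde N$. In particular $N$ is unobstructed.
\item If $\kappa_N$ is surjective, $\tilde N=S/\tilde J$ and $N=R/J$, then every
deformation $(R\ps{\bz},J')$ of $(R,J)$ satisfies $J'=\varphi(\tilde J)R\ps{\bz}$ for
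some substitution $\varphi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Applying $\varphi^*$ to a free resolution of $\tilde N$ gives a complex of free
$R_\Lambda$-modules that reduces to a resolution of $N$. Such a complex is acyclic and
its zeroth homology is $\Lambda$-flat.

(ii) We use induction on the length of $\Lambda$. Let $\eta\neq0$ be a socle element
in the maximal ideal of $\Lambda$, and suppose that $\varphi_0$ induces
$N_\Lambda/\eta N_\Lambda$. Lift $\varphi_0$ to a substitution $\varphi$, and lift the
resulting surjection onto $N_\Lambda/\eta N_\Lambda$ to
$\pi:R_\Lambda^r\to N_\Lambda$. Then $z\mapsto\pi(\varphi(z))$ is an $S$-linear map
$\tilde Z\to\eta N_\Lambda\cong N$, so it equals some $\kappa_N(D,\psi)$. Replace
$\varphi$ by $\varphi-\eta D$ and $\pi$ by $\pi-\eta\psi$. Now $\pi$ induces a map
$\varphi^*\tilde N\to N_\Lambda$ of flat modules lifting the identity of $N$, and this
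is an isomorphism. Finally, substitutions lift along all surjections
$\Lambda'\to\Lambda$.

(iii) The substitution constructed in (ii) lifts $\varphi_0$. We therefore get
compatible substitutions over the rings $k\ps{\bz}/(\bz)^i$. Their limit has the
required property by Krull's intersection theorem.
\end{proof}

\section{Blow-up Algebras of Licci Ideals}

\subsection{Admissible Ideals}
Let $I=(f_1,\dots,f_r)\subset R$ be a licci ideal of height $g\ge2$ that satisfies
$(\ast)$, and let $A=R/I$. Let $F=R^r$, with basis $e_1,\dots,e_r$, and let
$Z_1\subset F$ be the module of syzygies of $\ff$. Write $P=R[T_1,\dots,T_r]$,
$\cR=\bigoplus I^j=P/\cL$ and $G=\cR/I\cR$. By Theorem \ref{known}(ii), the ideal
$\cL$ is generated by the linear forms $\sum z_iT_i$ with $z\in Z_1$. Consider the
graded $G$-modules
\[
\cC=I\otimes_RG,\qquad \cC^*=\Hom_G(\cC,G)=\Hom_R(I,G),\qquad \cN=\cC^*/G\theta,
\]
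where $\theta\in\cC^*_1$ is the projection $I\to I/I^2$. Since $G_+$ has positive
grade, $G\theta\cong G(-1)$. For a graded $\cR$-module $X$, the partial derivatives
with respect to $\bT$ give an exact sequence
\[
\cL\otimes_PX\xrightarrow{\ \partial_X\ }F\otimes_RX(-1)\longrightarrow
I\otimes_RX(-1)\longrightarrow0.
\]

\begin{Definition}
A licci ideal $I$ of height $g\ge2$ that satisfies $(\ast)$ is \emph{admissible} if
\begin{enumerate}[({A}1)]
\item $\cC$ is an MCM $G$-module;
\item $\reg\cC\le0$;
\item $\reg\cN\le0$;
\item $\partial_\cR:\cL/\cL^2\to F\otimes\cR(-1)$ is injective.
\end{enumerate}
\end{Definition}

The kernel of $\partial_\cR$ is the cotangent homology $T_1(\cR/R,\cR)$, so none of
these conditions depends on the generators. They hold for $I$ if and only if they hold
for $IR\ps{\bt}$, and the same is true of $(\ast)$.

In the next three lemmas, $X$ denotes the Rees algebra of $IR'$, where either $R'=R$,
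or $R'=R/(f_1,\dots,f_{g-1})$ for a regular sequence $f_1,\dots,f_{g-1}$ such that
$IR'$ satisfies $(\ast)$. In both cases $X=\Sym_{R'}(IR')$ is Cohen--Macaulay and
$\reg X=0$, by Theorem \ref{known}. We identify $IX_j$ with $X_{j+1}$, so that $T_i$
acts as multiplication by $f_i$.

\begin{Lemma}\label{key}
There is an exact sequence of graded $X$-modules
\[
0\longrightarrow I^2X\longrightarrow I\otimes_RX\longrightarrow
I\otimes_RX/IX\longrightarrow0,
\]
and $I^2X\cong X_{\ge2}(2)$ has regularity $0$.
\end{Lemma}

\begin{proof}
In degree $j$, the kernel of the right-hand map is spanned by the elements
\[
b_0\otimes b_1b_2\cdots b_{j+1}=b_0b_1\otimes b_2\cdots b_{j+1}\in I\otimes X_j,
\qquad b_i\in I.
\]
This expression is multilinear. The left side is symmetric in $b_1,\dots,b_{j+1}$ and
vanishes if $b_1$ is zero in $R'$, and the right side is symmetric in $b_0,b_1$. So it
defines a map from $\Sym^{j+2}(IR')=I^2X_j$ onto the kernel. The composite of this map
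with the multiplication $I\otimes X_j\to X_j$ is the inclusion, hence the map is
injective. The last assertion follows from $\reg X=0$ by truncation.
\end{proof}

\begin{Lemma}\label{sheaf}
On $\Proj X$ one has $\sHom_R(I,\cO(1))=\cO$. The connecting map of
$0\to\cO(1)\to\cO\to\cO/I\cO\to0$ identifies the sheaf associated with
$\Hom_R(I,X/IX)/X\theta$ with $\sExt^1_R(I,\cO(1))$.
\end{Lemma}

\begin{proof}
Let $O$ be the coordinate ring of the chart $T_i\ne0$. Then $IO=f_iO$ and $f_i$ is
regular on $O$. The kernel of $I\otimes O\to IO$ is killed by $I$. Hence $\Hom_R(I,O)$
is free on the map $b\mapsto b/f_i$, which reduces to $\theta/T_i$, and
$\Hom_R(I,IO)=O$. The map $\Ext^1_R(I,IO)\to\Ext^1_R(I,O)$ is multiplication by $f_i$
on $\Ext^2_R(A,O)$, so it is zero. The long exact sequence gives the claim.
\end{proof}

Let $\cK\subseteq\cL$ be the ideal generated by the forms $f_aT_b-f_bT_a$. For
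$z\in Z_1$ one has $f_a\sum_bz_bT_b=\sum_bz_b(f_aT_b-f_bT_a)$, so $I\cL\subseteq\cK$.
Thus $(\cL/\cK)\otimes_PX$ is a module over $X/IX$. Set
\[
\tau(X)=\ker\partial_X,\qquad
\tau'(X)=\ker\big((\cL/\cK)\otimes_PX\to F\otimes(X/IX)(-1)\big),
\]
where the second map is induced by $\partial_X$.

\begin{Lemma}\label{tau}
The natural map $\tau(X)\to\tau'(X)$ is surjective, and it is bijective in degrees at
least $2$.
\end{Lemma}

\begin{proof}
Since $\reg X=0$, the strand
\[
\textstyle\bigwedge^3F\otimes X_{j-1}\to\bigwedge^2F\otimes X_j\to
F\otimes X_{j+1}\to X_{j+2}
\]
of the Koszul complex of $\bT$ on $X$ is exact at the third term for $j\ge0$, and at
the second term for $j\ge1$. Define
$\lambda:\bigwedge^2F\otimes X_j\to(\cL\otimes X)_{j+1}$ by
$\lambda(e_a\wedge e_b\otimes x)=(f_aT_b-f_bT_a)\otimes x$. The cokernel of $\lambda$
is $((\cL/\cK)\otimes X)_{j+1}$, and $\partial_X\lambda$ is the Koszul differential
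followed by the inclusion $F\otimes X_{j+1}\subseteq F\otimes X_j$. Moreover $\lambda$
kills Koszul boundaries, because the cyclic sum of $T_c(f_aT_b-f_bT_a)$ is zero.

Let $w\in(\cL\otimes X)_{j+1}$ represent an element of $\tau'(X)$. Then
$\partial_Xw=\sum e_i\otimes x_i$ with $x_i\in X_{j+1}$ and $\sum f_ix_i=0$. This is a
Koszul cycle, so it equals $\partial_X\lambda(v)$ for some $v$, and
$w-\lambda(v)\in\tau(X)$. This proves surjectivity. If $\lambda(v)\in\tau(X)$ and
$j\ge1$, then $v$ is a Koszul cycle, hence a boundary, and $\lambda(v)=0$.
\end{proof}

\begin{Example}\label{ci}
A complete intersection of height $g\geq2$ is admissible. Indeed, for $r=g$ we have
$G=A[\bT]$ and $\cC=G^g$, and $\cN$ is the cokernel of an injection $G(-1)\to G^g$.
Also $\cL=\cK$, so $\tau'(\cR)=0$. As $\tau(\cR)_1=\ker(Z_1\to F)=0$, Lemma \ref{tau}
gives (A4).
\end{Example}

\subsection{Invariance under Double Linkage}

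\begin{Theorem}\label{invariance}
Let $I$ and $I'$ be licci ideals of height $g\ge2$ that contain a common regular
sequence $\alpha$ of length $g-1$. Suppose that $\bar I=I/(\alpha)$ satisfies $(\ast)$
in $\bar R=R/(\alpha)$, and that $I/(\alpha)\cong I'/(\alpha)$ as modules. Then $I$
and $I'$ satisfy $(\ast)$, and $I$ is admissible if and only if $I'$ is.
\end{Theorem}

\begin{proof}
For the height one ideal $\bar I$, condition $(\ast)$ says that
$\dim\bar R_\fq\ge2\mu(\bar I_\fq)-1$ whenever $\mu(\bar I_\fq)\ge2$. This depends
only on the module $\bar I$, and it implies $(\ast)$ for $I$. So $I$ and $I'$ both
satisfy $(\ast)$, and the hypotheses are symmetric.

Choose generators of $I$ with $\alpha=f_1,\dots,f_{g-1}$. Let
$\bar Z\subset R^{r-g+1}$ be the module of relations over $R$ among the generators
$\bar f_g,\dots,\bar f_r$ of $\bar I$. Let $\cL'\subset P'=R[T_g,\dots,T_r]$ be the
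ideal generated by the corresponding linear forms. Put
$\bar\cR=\Sym_{\bar R}(\bar I)$, and let $\cW$ be $\bar Z\otimes_R\bar\cR$ modulo its
$\bar R$-torsion. Consider the following conditions:
\begin{enumerate}[({B}1)]
\item $\cW$ is an MCM $\bar\cR$-module;
\item $\reg\cW\le1$;
\item $H^i\big(\Proj\bar\cR,\sHom_R(\bar Z,\cO(1))(j)\big)=0$ whenever $i\ge1$ and
$i+j\ge0$;
\item $(\cL'\otimes_{P'}\bar\cR)_{\ge2}$ is torsion-free over $\bar R$.
\end{enumerate}
They involve only the $R$-module $\bar I$ with its generators, and not its embedding
in $\bar R$. It is therefore enough to prove that (A1)$\Leftrightarrow$(B1) and that,
when these hold, (A$i$)$\Leftrightarrow$(B$i$) for $i=2,3,4$.

Let $m=\dim\bar R$ and $\bT'=T_1,\dots,T_{g-1}$. By Theorem \ref{known}, the rings
$\bar\cR$ and $\bar G=\bar\cR/I\bar\cR=G/\bT'G$ are Cohen--Macaulay of dimensions $m+1$
and $m$, and have regularity $0$. In particular $\bT'$ is a $G$-regular sequence.

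The projection $Z_1\to\bar Z$ is surjective. Its kernel is generated by the elements
$z_{ab}=f_ae_b-f_be_a$ with $a,b<g$, which vanish in $F\otimes\bar R$. So there is an
exact sequence
$\bar Z\otimes\bar\cR\to F\otimes\bar\cR\to I\otimes\bar\cR\to0$. The kernel of its
first map is a quotient of $\Tor_1^R(I,\bar\cR)$, which is killed by $I$. Since
$F\otimes\bar\cR$ is torsion-free, this kernel is the torsion submodule, and we obtain
\begin{equation}\label{eq:W}
0\longrightarrow\cW\longrightarrow F\otimes\bar\cR\longrightarrow
I\otimes_R\bar\cR\longrightarrow0.
\end{equation}

\smallskip\noindent\emph{Step 1: {\rm(A1)}$\Leftrightarrow${\rm(B1)}.}
Depth is taken at the homogeneous maximal ideal. The module $I\bar\cR$ has depth
$m+1$. The quotient $I\bar\cR/I^2\bar\cR\cong\bar G_+(1)$ has depth $m$, because
$\bar G/\bar G_+=A$ has depth $m-1$. Hence $I^2\bar\cR$ has depth $m+1$. By
\eqref{eq:W}, condition (B1) says that $I\otimes\bar\cR$ has depth at least $m$. By
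Lemma \ref{key}, this holds if and only if $I\otimes\bar G=\cC/\bT'\cC$ is MCM over
$\bar G$. In particular (A1) implies (B1).

Conversely, suppose that $\cC/\bT'\cC$ is MCM. Let $\mathfrak P$ be a minimal prime of
$\bar G$, let $\fq$ be its contraction to $\bar R$, and let $\nu=\mu(\bar I_\fq)$. The
ring $\bar G_\fq$ is equidimensional of dimension $\dim\bar R_\fq$, and
$(\bar G/\mathfrak P)_\fq$ is generated by $\nu$ elements over a field. Hence
$2\nu-1\le\dim\bar R_\fq\le\nu$, so $\nu=1$. Thus $I$ is a complete intersection at
$\fq$, and $\cC$ is free at $\mathfrak P$. It follows that the natural surjection
\[
(\cC/\bT'\cC)[y_1,\dots,y_{g-1}]\longrightarrow\gr_{(\bT')}\cC
\]
is bijective at every prime of $G$ associated with its source. It is therefore
bijective, and $\bT'$ is $\cC$-regular by \cite[Theorem 16.3]{Mat}. This gives (A1).

From now on we assume (A1).

\smallskip\noindent\emph{Step 2: {\rm(A2)}$\Leftrightarrow${\rm(B2)}.}
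Since $\bT'$ is $\cC$-regular, $\reg\cC=\reg(I\otimes\bar G)$. By Lemma \ref{key},
this is at most $0$ if and only if $\reg(I\otimes\bar\cR)\le0$. By \eqref{eq:W}, the
latter is equivalent to $\reg\cW\le1$.

\smallskip\noindent\emph{Step 3: {\rm(A3)}$\Leftrightarrow${\rm(B3)}.}
As $G$ is Gorenstein, $\cC^*$ is MCM and $\cC^*/\bT'\cC^*=\Hom_R(I,\bar G)$, see
\cite[Proposition 3.3.3]{BH}. Since $\bar G_+$ has positive grade, the sequence
\[
0\longrightarrow\bar G(-1)\xrightarrow{\ \theta\ }\Hom_R(I,\bar G)\longrightarrow
\bar\cN\longrightarrow0,\qquad\bar\cN=\cN/\bT'\cN,
\]
is exact. Hence $H_1(\bT';\cN)=0$, so $\bT'$ is $\cN$-regular and
$\reg\cN=\reg\bar\cN$. The module $\Hom_R(I,\bar G)$ is the kernel of a map from
$\bar G^r$ to a free $\bar G$-module. Its $H^0_+$ therefore vanishes, and its $H^1_+$
embeds in $H^1_+(\bar G)^r$. Together with $\reg\bar G=0$, this shows that
$H^i_+(\bar\cN)_j=0$ for $i\le1$ and $i+j>0$. Thus (A3) is equivalent to
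\[
H^i(\mathcal F(j))=0\qquad\text{for }i\ge1,\ i+j\ge0,
\]
where $\mathcal F$ is the sheaf on $\Proj\bar\cR$ associated with $\bar\cN$.

For $a,b<g$ and any $c$, one has $f_cz_{ab}=f_az_{cb}-f_bz_{ca}\in(\alpha)Z_1$. No
nonzero local section of $\cO(1)$ is killed by $I$, so
$\sHom_R(Z_1,\cO(1))=\sHom_R(\bar Z,\cO(1))$. Lemma \ref{sheaf} now gives an exact
sequence
\[
0\longrightarrow\cO\longrightarrow\cO(1)^r\longrightarrow\sHom_R(\bar Z,\cO(1))
\longrightarrow\mathcal F\longrightarrow0.
\]
Since $\reg\bar\cR=0$, we have $H^i(\cO(j))=0$ for $i\ge1$ and $i+j\ge0$. Hence the
last two sheaves, twisted by $j$, have the same $H^i$ in this range.

\smallskip\noindent\emph{Step 4: {\rm(A4)}$\Leftrightarrow${\rm(B4)}.}
We have $\tau(\cR)_1=0$, so $\tau(\cR)\cong\tau'(\cR)$ by Lemma \ref{tau}, and this
module lives in degrees at least $2$. Both the image and the cokernel of
$(\cL/\cK)\otimes G\to F\otimes G(-1)$ are MCM, by (A1). Therefore
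$\tau'(\bar\cR)=\tau'(\cR)/\bT'\tau'(\cR)$. By Nakayama's lemma and Lemma \ref{tau},
condition (A4) is equivalent to $\tau(\bar\cR)_{\ge2}=0$.

The module $\cL\otimes\bar\cR$ is a quotient of $Z_1\otimes\bar\cR(-1)$, so the
argument for \eqref{eq:W} shows that $\tau(\bar\cR)$ is its $\bar R$-torsion. It
remains to see that $\cL\otimes_P\bar\cR\to\cL'\otimes_{P'}\bar\cR$ is bijective in
degrees at least $2$. The map $\cL/\bT'\cL\to\cL'$ is surjective with kernel
$H_1(\bT';\cR)$. In degrees at least $2$, this kernel agrees with
$H_1(\bT';R[Iv,v^{-1}])$, computed on the extended Rees algebra. That module is zero by
the graded Nakayama lemma, because $R[Iv,v^{-1}]/(v^{-1})=G$ and $H_1(\bT';G)=0$.
\end{proof}

\subsection{Rigid Models}
Rigid deformations of licci ideals go back to \cite{Buc,Her,KM}, and deformations
satisfying $G_\infty$ to \cite{HU88}. The next proposition follows those constructions
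and obtains admissibility at the same time. If $\Phi$ is a matrix over $R$ and $U$ is a
matrix of indeterminates of the same size, then $R\ps{U-\Phi}$ denotes the power series
ring in the entries of $U-\Phi$. It is flat over $R[U]$.

\begin{Proposition}\label{model}
Every licci ideal $I\subset R$ of height $g\ge2$ has a deformation $(R_1,\tilde I)$
such that $\tilde I$ is admissible and $R_1/\tilde I$ is rigid.
\end{Proposition}

\begin{proof}
Call two ideals \emph{adjacent} if they are linked to the same ideal $L$ by sequences
$\alpha,b$ and $\alpha,b'$ that share $g-1$ elements $\alpha$. Modulo $\alpha$, both
are then isomorphic to $\Hom(L/(\alpha),R/(\alpha))$.

We first join $I$ to a complete intersection by a chain of adjacent ideals. A complete
intersection $(y_1,\dots,y_g)$ is linked to itself by $y_1^2,y_2,\dots,y_g$, so $I$ is
joined to one by an even number of links. It is thus enough to join two links
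$(\beta):L$ and $(\beta'):L$ of a licci ideal $L$. By prime avoidance, choose
$\delta_1,\dots,\delta_g\in\fm L$ one after the other so that all the sequences
\[
\delta_1,\dots,\delta_i,\beta_{i+1},\dots,\beta_g\qquad\text{and}\qquad
\delta_1,\dots,\delta_i,\beta'_{i+1},\dots,\beta'_g
\]
are regular. None of them generates $L$, and the links they define form the desired
chain.

The deformation $(y_1-t_1,\dots,y_g-t_g)$ of a complete intersection defines a regular
ring, and it is admissible by Example \ref{ci}. By induction on the length of the
chain, we may suppose that $I$ has a deformation $(R_1,\tilde I)$ as required, and we
must construct one for an adjacent ideal $I'$. Let $L,\alpha,b,b'$ be as above.

Let $\tilde\ff$ generate $\tilde I$, with image $\ff$ in $R$, and write
$(\alpha,b)=\ff\Phi$. Put
\[
R_2=R_1\ps{U-\Phi},\qquad(\tilde\alpha,\tilde b)=\tilde\ff U,\qquad
\tilde L=(\tilde\alpha,\tilde b):\tilde IR_2.
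\]
By Theorem \ref{known}(iv), $\tilde L$ is a deformation of $L$. Let
$\tilde{\mathbf h}$ generate $\tilde L$, with image $\mathbf h$ in $R$, and write
$b'=\mathbf h\Phi'$. Put
\[
R_3=R_2\ps{U'-\Phi'},\qquad\tilde b'=\tilde{\mathbf h}U',\qquad
\tilde I'=(\tilde\alpha,\tilde b'):\tilde LR_3.
\]
Then $\tilde I'$ is a deformation of $I'$, and it is adjacent to $\tilde IR_3$. By
Lemma \ref{height}(ii) with $t=g-1$, the ideal $\tilde IR_3/(\tilde\alpha)$ satisfies
$(\ast)$. Theorem \ref{invariance} shows that $\tilde I'$ is admissible.

To prove rigidity, let $I'_\varepsilon\subset R_3[\varepsilon]$ be a deformation of
$\tilde I'$. Lift $\tilde\alpha,\tilde b'$ to
$\alpha_\varepsilon,b'_\varepsilon$ in $I'_\varepsilon$, and let $L_\varepsilon$ be
the resulting link. Lift $\tilde b$ to $b_\varepsilon\in L_\varepsilon$, and let
$I_\varepsilon=(\alpha_\varepsilon,b_\varepsilon):L_\varepsilon$. This is a
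deformation of $\tilde IR_3$, which defines a rigid algebra. After an automorphism
$1+\varepsilon D$ we may assume that $I_\varepsilon=\tilde IR_3[\varepsilon]$. Then
$(\alpha_\varepsilon,b_\varepsilon)=\tilde\ff(U+\varepsilon V)$ for some matrix $V$.
After the automorphism $U\mapsto U-\varepsilon V$, which fixes $R_1$, we have
$(\alpha_\varepsilon,b_\varepsilon)=(\tilde\alpha,\tilde b)$ and hence
$L_\varepsilon=\tilde LR_3[\varepsilon]$. In the same way, an automorphism that fixes
$R_2$ and moves $U'$ makes $b'_\varepsilon=\tilde b'$. Then
$I'_\varepsilon=\tilde I'R_3[\varepsilon]$.
\end{proof}

\section{The Generic Residual of an Admissible Ideal}\label{generic}

Let $I=(f_1,\dots,f_r)\subset R$ be admissible of height $g$, with the notation of
Subsection 3.1. Let $s>g$ and $d=s-g$. Fix an $r\times s$ matrix $\Phi$ over $R$ with
$(\ff\Phi)\ne I$, and set
\begin{gather*}
S=R\ps{U-\Phi},\qquad\fa=(a_1,\dots,a_s)=(\ff U),\qquad J=\fa:IS,\qquad B=S/J,\\
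M=IS/\fa=S^r/Z,\qquad M_j=\Sym^j_B(M).
\end{gather*}
Thus $J$ is the generic $s$-residual $\mathrm R(s,\ff)$ of \cite{HV}, completed at
$(\fm,U-\Phi)$. By Lemma \ref{height}, it is a geometric $s$-residual intersection,
and
\begin{equation}\label{eq:codim}
M\text{ is locally cyclic outside a subset of codimension at least $d+4$ in }
\operatorname{Spec}B.
\end{equation}

Let $\gamma_j=\sum_iU_{ij}T_i$, so that $\Sym_S(M)=(\cR\otimes_RS)/(\gamma)$. Put
$Y=\Proj\cR$ and $\cY=\Proj\Sym_S(M)$. On the chart $T_i\ne0$, the elements
$\gamma_j/T_i$ can replace the $U_{ij}$ as polynomial variables. Since $S$ is flat over
$R[U]$, it follows that $\cY\to Y$ is flat, and that $\gamma$ is locally a regular
sequence on every sheaf extended from $Y$. For a graded $\cR$-module $E$, let $E_\cY$
be the pull-back to $\cY$ of the associated sheaf.

\begin{Lemma}\label{cech}
Let $E$ be a finitely generated graded $\cR$-module with $\reg E\le0$. Let
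$E'=(E\otimes_RS)/(\gamma)(E\otimes_RS)$ and $j\ge0$.
\begin{enumerate}[(i)]
\item $H^i(E_\cY(j))=0$ for $i>0$. The map $E'_j\to H^0(E_\cY(j))$ is surjective, and
it is bijective if $j\ge1$.
\item If $\pd_PE\le q$ and $\pd_RE_l\le p+l$ for all $l$, then
\[
\pd_SH^0(E_\cY(j))\le\max\{p+j,\ q+s-r+1\}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $K$ be the Koszul complex of $\gamma$ on $E\otimes S$. Its sheafification resolves
$E_\cY$, so the strands of degree $j$ fit in an exact triangle
\[
\mathrm R\Gamma_+(K)_{(j)}\longrightarrow K_{(j)}\longrightarrow
\mathrm R\Gamma(\cY,E_\cY(j))\longrightarrow.
\]
The homology of the first term in homological degree $i$ is filtered by subquotients
of sums of the modules $H^a_+(E)_{j-b}\otimes S$ with $b-a=i$. As $\reg E\le0$, these
vanish for $i<j$. The long exact sequence gives (i).

The term of $K_{(j)}$ in homological degree $b$ is a sum of copies of
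$E_{j-b}\otimes S$, so the complex $K_{(j)}$ has projective dimension at most $p+j$.
Moreover $K$ is quasi-isomorphic to a complex of graded free $S[\bT]$-modules of length
at most $q+s$. Such a module has local cohomology only in degree $r$, with $S$-free
components. Hence $\mathrm R\Gamma_+(K)_{(j)}$ has projective dimension at most
$q+s-r$, and the triangle gives (ii).
\end{proof}

\begin{Proposition}\label{W}
There is an exact sequence of $B$-modules
\[
0\longrightarrow Q\longrightarrow Z\otimes_SM_d\longrightarrow W\longrightarrow0
\]
in which $W$ is MCM, and $Q_\fq=0$ whenever $M_\fq$ is cyclic.
\end{Proposition}

\begin{proof}
We first show that $\pd_S(I\otimes_RM_d)\le s+1$.

The approximation complex resolving $G$ gives $\pd_RG_l\le g+l$, whence
$\pd_RI^l\le g-2+l$. Also $\pd_P\cR=r-1$. Lemma \ref{cech} yields $\pd_SM_{d+2}\le s$.

By (A1) we have $\pd_P\cC=r$. The ring $G$ is Gorenstein, and localizing at a minimal
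prime of $I$, where $I$ is a complete intersection, shows that $\omega_G=G(-g)$. So
$\Hom_P(-,P(-r))$ turns the minimal resolution of $\cC$ into that of $\cC^*(-g)$. By
(A3) we have $\reg\cC^*\le1$. Thus, if $P(-l)$ occurs in homological degree $i$ in the
resolution of $\cC$, then $r-l\le(r-i)+g+1$, that is, $i\le g+1+l$. Hence
$\pd_R\cC_l\le g+1+l$. By (A2) and Lemma \ref{cech}, $\pd_SH^0(\cC_\cY(d))\le s+1$.

Now take the sequence of Lemma \ref{key} for $X=\cR$, whose three terms have
regularity at most $0$. Pull it back to $\cY$, twist by $d\ge1$ and take sections. By
Lemma \ref{cech}(i), the result is an exact sequence
\[
0\longrightarrow M_{d+2}\longrightarrow I\otimes_RM_d\longrightarrow
H^0(\cC_\cY(d))\longrightarrow0,
\]
which gives the asserted bound.

At an associated prime of $B$ the ideal $J$ is generated by the regular sequence
$a_1,\dots,a_s$, because $J$ is unmixed and geometric. Hence all syzygies of the $a_j$
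have entries in $J$, and $\fa\otimes B\cong B^s$. Tensoring
$0\to Z\to S^r\oplus\fa\to IS\to0$ with $M_d$ gives an exact sequence
\[
\Tor^S_1(IS,M_d)\longrightarrow Z\otimes M_d\longrightarrow M_d^{\,r+s}
\longrightarrow I\otimes_RM_d\longrightarrow0.
\]
Let $Q$ and $W$ be the kernel and the image of the middle map. Since $\pd_SM_d=s$, we
get $\pd_SW\le s$, so $W$ is an MCM $B$-module. The module $Q$ is killed by $I$, which
contains a nonzerodivisor on $B$.

Finally, let $\fq\supseteq J$ be a prime at which $M$ is cyclic, generated by $f_1$ say.
It suffices to embed $(Z\otimes M_d)_\fq$ in a free $B_\fq$-module. There are
$h_i\in S_\fq$ such that $Z_\fq=J_\fq e_1\oplus\bigoplus_{i>1}S_\fq(e_i-h_ie_1)$.
Hence
\[
(Z\otimes M_d)_\fq\cong(J/J^2)_\fq\oplus B_\fq^{r-1}.
\]
Over $S_\fq$, the scheme $\cY$ is defined in the chart $T_1\neq0$ by $J_\fq$ and the
$T_i/T_1-h_i$, so this module is its conormal module. On the other hand, $\cY$ is
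defined by $\cL$ and the variables $\gamma_j/T_1$. Its conormal module is therefore the
sum of a free module and the flat pull-back of $\cL/\cL^2$, and it embeds in a free
module by (A4).
\end{proof}

\begin{Proposition}\label{KS}
If $R/I$ is rigid, then $\kappa_M:\Der(S)\oplus\Hom_S(S^r,M)\to\Hom_S(Z,M)$ is
surjective.
\end{Proposition}

\begin{proof}
The connecting map of $0\to I\to R\to A\to0$, followed by the map induced by $I\to M$,
defines
\[
\Delta:\Hom_R(I,A)\otimes_RS\longrightarrow\Ext^1_R(I,M).
\]
We claim that $\Delta$ is surjective. Let $F_\bullet$ be a free resolution of $I$ over
$R$, and consider the complex of sheaves $\Hom_R(F_\bullet,\cO_\cY(1))$. By Lemma
\ref{cech} we have $\mathrm R\Gamma(\cO_\cY(1))=M$, so its first hypercohomology is
$\Ext^1_R(I,M)$. By Lemma \ref{sheaf} and the flatness of $\cY\to Y$, its cohomology
sheaves in degrees $0$ and $1$ are $\cO_\cY$ and $\cN_\cY$. Since $H^1(\cO_\cY)=0$, the
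edge map
\[
\Ext^1_R(I,M)\longrightarrow H^0(\cN_\cY)
\]
is injective. Now $\cN_0=\Hom_R(I,A)$, and by the naturality of connecting maps the
composite of $\Delta$ with the edge map is the canonical map
$\cN_0\otimes S\to H^0(\cN_\cY)$. This is surjective by (A3) and Lemma \ref{cech}(i),
which proves the claim.

The module $Z$ is generated by $Z_1$ and the elements $\zeta_j=\sum_iU_{ij}e_i$. Let
$\chi\in\Hom_S(Z,M)$. Its restriction to $Z_1$ has a class in $\Ext^1_R(I,M)$. By the
claim and the rigidity of $A$, this class is an $S$-linear combination of classes
$\Delta(D|_I)$ with $D\in\Der(R)$. Such a class is represented, up to sign, by
\[
z\longmapsto\sum_iz_iD(f_i)=-\sum_iD(z_i)f_i\qquad(z\in Z_1).
\]
This is the restriction of $-\kappa_M(D,0)$, for any extension of $D$ to $S$. So,
modulo the image of $\kappa_M$, we may assume that $\chi(Z_1)=0$. Write
$\chi(\zeta_j)=\sum_ib_{ij}\bar f_i$. The $R$-derivation
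$D'=\sum b_{ij}\,\partial/\partial U_{ij}$ kills $Z_1$, and $\chi=\kappa_M(D',0)$.
\end{proof}

\section{Deformation of Arbitrary Residual Intersections}

Now let $I\subset R$ be any licci ideal of height $g\ge2$, and let $J=\fa:I$ be any
$s$-residual intersection with $d=s-g\ge1$. Set $B=R/J$, $M=I/\fa$ and
$M_j=\Sym^j_B(M)$.

Choose $(R_1,\tilde I)$ as in Proposition \ref{model}. Let $\tilde\ff$ generate
$\tilde I$, with image $\ff$ in $R$, and write $\fa=(\ff\Phi)$ for an $r\times s$
matrix $\Phi$ over $R$. We apply Section \ref{generic} to $\tilde I$ and $\Phi$. This
gives a ring $S=R_1\ps{U-\Phi}=R\ps{\bt}$, and objects that we now denote by
$\tilde\fa$, $\tilde J$, $\tilde B$, $\tilde M_j$, $\tilde Z$, $\tilde Q$ and
$\tilde W$. The following lemma is essentially known, see \cite{HU88} and
\cite[Corollary 4.9]{HV}.

\begin{Lemma}\label{special}
The pair $(S,\tilde J)$ is a deformation of $(R,J)$. For $1\le j\le d+1$, the sequence
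$\bt$ is regular on $\tilde M_j$, with quotient $M_j$.
\end{Lemma}

\begin{proof}
Since $\tilde IS\otimes_SR=I$, we have $\tilde M_j\otimes_SR=M_j$ for $j\geq1$. By
Theorem \ref{known}(iii), the modules $\tilde B$ and $\tilde M_j$ are Cohen--Macaulay
of codimension $s$ with the same support, and $M$ has codimension $s$. So $\bt$ is
regular on all of them. The canonical module of $\tilde B/\bt\tilde B$ is then
$M_{d+1}$. It is faithful over this ring, and its annihilator in $R$ is $J$. Hence
$\tilde B/\bt\tilde B=B$.
\end{proof}

Write $M=R^r/Z$ and $\omega=\omega_B=M_{d+1}$. Let $c$ be the codimension in
$\operatorname{Spec}B$ of the non-Gorenstein locus, with $c=\infty$ if $B$ is
Gorenstein. By Theorem \ref{known}(iii), this is the locus where $M$ is not cyclic.

\begin{Proposition}\label{tangent}
\begin{enumerate}[(i)]
\item If $c\ge1$, then $\kappa_M$ is surjective.
\item If $c\ge3$, then $\Der(S)\to\Hom_R(J,B)$ is surjective.
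\item If $c\ge4$, then $\Ext^1_B(J/J^2,B)=0$.
\item If $c=\infty$, then $J/J^2$ is an MCM $B$-module.
\end{enumerate}
The same assertions hold with $(S,\tilde J)$ in place of $(R,J)$.
\end{Proposition}

\begin{proof}
We treat $(R,J)$; for $(S,\tilde J)$ one omits the reduction modulo $\bt$. Put
$W=\tilde W/\bt\tilde W$, which is an MCM $B$-module. By Proposition \ref{W} there is a
surjection $Z\otimes M_d\to W$ that is bijective on the Gorenstein locus. If
$c=\infty$, it reads $J/J^2\oplus B^{r-1}\cong W$, and (iv) follows.

We will use the following remark. Let $C\to C'$ be a morphism of complexes of
$B$-modules whose homology is finitely generated and lies in nonnegative homological
degrees. Suppose that it is surjective on $H_0$ and is a quasi-isomorphism on the
Gorenstein locus. Then the homology of its fibre lies in nonnegative degrees and is
supported in codimension at least $c$. Since $\omega$ is MCM, we get
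\[
\Ext^i_B(C',\omega)\cong\Ext^i_B(C,\omega)\qquad\text{for }i<c.
\]
This applies to the four morphisms
\begin{gather*}
M\otimes^{\mathbf L}_BM_d\to\omega,\qquad Z/JZ\otimes^{\mathbf L}_BM_d\to W,\\
(J\otimes M)\otimes^{\mathbf L}_BM_d\to J\otimes\omega,\qquad
J/J^2\otimes^{\mathbf L}_B\omega\to J\otimes\omega.
\end{gather*}
As $\mathrm R\!\Hom_B(M_d,\omega)=M$ and $\mathrm R\!\Hom_B(\omega,\omega)=B$, we
obtain for $i<c$
\begin{align}
\Ext^i_B(M,M)&\cong\Ext^i_B(\omega,\omega),\label{e1}\\
\Ext^i_B(Z/JZ,M)&\cong\Ext^i_B(W,\omega),\label{e2}\\
\Ext^i_B(J\otimes M,M)&\cong\Ext^i_B(J/J^2,B).\label{e3}
\end{align}
The right-hand sides of \eqref{e1} and \eqref{e2} vanish for $i>0$.

(i) By \eqref{e2} with $i=0$, for $B$ and for $\tilde B$, the reduction map
$\Hom_S(\tilde Z,\tilde M)\to\Hom_R(Z,M)$ is identified with
$\Hom(\tilde W,\omega_{\tilde B})\to\Hom(W,\omega)$. The latter is surjective because
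$\tilde W$ is MCM \cite[Proposition 3.3.3]{BH}. Now apply Proposition \ref{KS}.

(ii) We have $J\otimes M=JR^r/JZ$, so there is an exact sequence of $B$-modules
\[
0\longrightarrow J\otimes M\longrightarrow Z/JZ\longrightarrow Z/JR^r\longrightarrow0,
\]
whose last term is a first syzygy of $M$ over $B$. It yields exact sequences
\begin{equation}\label{e4}
\Ext^i_B(Z/JZ,M)\longrightarrow\Ext^i_B(J\otimes M,M)\longrightarrow
\Ext^{i+2}_B(M,M).
\end{equation}
Let $c\ge3$ and $i=0$. By \eqref{e1}, the last term vanishes and $\Hom(M,M)=B$. So the
restriction map
\[
\Hom_R(Z,M)\longrightarrow\Hom(J\otimes M,M)=\Hom_R(J,B)
\]
is surjective. For $h\in\tilde J$ and $v\in S^r$, we have
$\kappa_M(D,\psi)(hv)=D(h)\bar v$. Thus the restriction of $\kappa_M(D,\psi)$ is the
map $h\mapsto D(h)$, and (ii) follows from (i).

(iii) Let $c\ge4$ and $i=1$. The outer terms of \eqref{e4} vanish by \eqref{e2} and
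\eqref{e1}, and \eqref{e3} gives the result.
\end{proof}

We can now prove the main theorem. A ring is \emph{Gorenstein in codimension $i$} if its
localizations at all primes of height at most $i$ are Gorenstein. Thus a Gorenstein
ring of any dimension, including dimension zero, has this property for every $i$.

\begin{Theorem}\label{main}
Let $R$ be a power series ring over a field $k$, let $I\subset R$ be a licci ideal of
height $g\ge2$, and let $J=\fa:I$ be an $s$-residual intersection with $s>g$. Set
$B=R/J$.
\begin{enumerate}[(i)]
\item The pair $(R,J)$ has a deformation $(S,\tilde J)$ such that $\tilde J$ is a
generic residual of a deformation of $I$, the algebra $\tilde B=S/\tilde J$ is rigid,
and $T^2(\tilde B/k,\tilde B)=0$.
\item If $B$ is generically Gorenstein, then the $R$-module $I/\fa$ is unobstructed.
Each of its deformations over $\Lambda$ has the form $I_\Lambda/\fa_\Lambda$, where
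$I_\Lambda$ is a deformation of $I$ and $\fa_\Lambda\subset I_\Lambda$ is generated by
lifts of the $s$ generators of $\fa$.
\item If $B$ is Gorenstein in codimension two, then $B$ is unobstructed. Each
deformation of $J$ over $\Lambda$ is obtained from $\tilde J$ by a substitution, and
equals $\fa_\Lambda:I_\Lambda$ with $\fa_\Lambda\subset I_\Lambda$ as in {\rm(ii)}.
\item If $B$ is Gorenstein in codimension three and generically a complete
intersection, then $T^2(B/k,B)=0$.
\item If $B$ is Gorenstein, then $J/J^2$ is a maximal Cohen--Macaulay $B$-module.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) The pair $(S,\tilde J)$ is a deformation by Lemma \ref{special}. By
\eqref{eq:codim}, the non-Gorenstein locus of $\tilde B$ has codimension at least
$d+4$. Also $\tilde B$ is generically a complete intersection, since $\tilde J$ is
geometric. Parts (ii) and (iii) of Proposition \ref{tangent}, applied to
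$(S,\tilde J)$, say that $T^1$ and $T^2$ vanish.

(ii) For a substitution $\varphi:S\to R_\Lambda$, set
$I_\Lambda=\varphi(\tilde I)R_\Lambda$ and $\fa_\Lambda=\varphi(\tilde\fa)R_\Lambda$.
Lemma \ref{subst}(i), applied to $S/\tilde IS$, shows that $I_\Lambda$ is a
deformation of $I$ and that $I_\Lambda=\varphi^*(\tilde IS)$. Hence
$\varphi^*\tilde M=I_\Lambda/\fa_\Lambda$. The assertions follow from Proposition
\ref{tangent}(i) and Lemma \ref{subst}(ii).

(iii) By Proposition \ref{tangent}(ii) and Lemma \ref{subst}(ii), the algebra $B$ is
unobstructed and each deformation of $J$ is $J_\Lambda=\varphi(\tilde J)R_\Lambda$ for
some $\varphi$. The generators $\tilde\ff$ define a map
$R_\Lambda/J_\Lambda\to(I_\Lambda/\fa_\Lambda)^r$ of $\Lambda$-flat modules. It lifts
the injection $B\to M^r$, so it is injective. This means that
$J_\Lambda=\fa_\Lambda:I_\Lambda$.

Parts (iv) and (v) are parts (iii) and (iv) of Proposition \ref{tangent}.
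\end{proof}

The results of \cite{HV} state that a particular residual intersection is a
deformation of $J$. The first corollary goes in the opposite direction.

\begin{Corollary}
In Theorem \ref{main}, assume that $B$ is Gorenstein in codimension two. If
$(R\ps{\bz},J')$ is any deformation of $(R,J)$, then $J'$ is an $s$-residual
intersection of a licci deformation of $I$.
\end{Corollary}

\begin{proof}
By Lemma \ref{subst}(iii), $J'$ is generated by $\varphi(\tilde J)$ for a substitution
$\varphi$. Let $I'$ and $\fa'$ be generated by $\varphi(\tilde I)$ and
$\varphi(\tilde\fa)$. Modulo every power of $(\bz)$, the proof of Theorem \ref{main}
shows that $I'$ is a deformation of $I$ and that $J'=\fa':I'$. The same then holds in
$R\ps{\bz}$, by the local flatness criterion and Krull's intersection theorem. By
Theorem \ref{known}(iv), a chain of links from $I$ to a complete intersection lifts to
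one for $I'$.
\end{proof}

The second corollary extends the theorem of Kustin and Miller on generic links.

\begin{Corollary}\label{cor:rigid}
Let $I=(\ff)\subset R$ be a licci ideal of height $g\ge2$ such that $R/I$ is rigid, and
let $s>g$. Then the completion of $R[U]/\mathrm R(s,\ff)$ at any maximal ideal of the
form $(\fm,U-\Phi)$ is rigid, and its module $T^2$ vanishes.
\end{Corollary}

\begin{proof}
Let $(R\ps{\bz},\tilde I)$ be as in Proposition \ref{model}. Since $R/I$ is rigid,
Lemma \ref{subst}(iii) with $\bt$ empty gives an automorphism of $R\ps{\bz}$ that takes
$IR\ps{\bz}$ to $\tilde I$. Hence $I$ itself is admissible, and we may take
$\tilde I=I$ in Section \ref{generic}. The proof of Theorem \ref{main}(i) then shows
that $T^1$ and $T^2$ vanish, since the case $(S,\tilde J)$ of Proposition
\ref{tangent} involves no specialization.
\end{proof}

\begin{Corollary}\label{cor:hilb}
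Let $\fa\subset I$ be homogeneous ideals of $k[x_0,\dots,x_n]$ such that $I$ is licci
of height $g\geq2$ at the irrelevant ideal and $J=\fa:I$ is an $s$-residual
intersection with $s>g$. Let $V\subset\mathbb P^n$ be the subscheme defined by $J$.
Assume one of the following:
\begin{itemize}
\item $\dim V\ge2$ and $V$ is Gorenstein in codimension two;
\item $\dim V\ge1$ and $V$ is arithmetically Gorenstein.
\end{itemize}
Then the Hilbert scheme of $\mathbb P^n$ is smooth at $[V]$.
\end{Corollary}

\begin{proof}
The ring $B=k[x_0,\dots,x_n]/J$ has depth at least two, so the local Hilbert functor of
$V$ is the functor of graded deformations of $J$ \cite[Section 3]{Kl79}. The
obstruction to lifting a graded deformation along a small extension is the usual
obstruction class, which lies in the degree zero part of the graded module
$T^2(B/k,B)$. This module embeds in its completion. There the class vanishes by Theorem
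\ref{main}(iii), because the completion of $B$ is Gorenstein in codimension two.
\end{proof}

We close with two examples. The first shows that the hypotheses of Theorem \ref{main}
are sharp.

\begin{Example}\label{ex:pinkham}
Let $k=\mathbb C$, and let $B$ and $B'$ be defined by the $2\times2$ minors of
\[
\begin{bmatrix}x_0&x_1&x_2&x_3\\x_1&x_2&x_3&x_4\end{bmatrix}\qquad\text{and}\qquad
\begin{bmatrix}x_0&x_1&y&x_3\\x_1&x_2&x_3&x_4\end{bmatrix}.
\]
Their ideals $J$ and $J'$ are $3$-residual intersections of $(x_0,x_1)$, with $\fa$
generated by the three minors that involve the first column. Both rings are isolated
singularities, of dimensions two and three. The ring $B$ is the cone over the rational
normal quartic, which is obstructed \cite{Pin}. So codimension two cannot be replaced by
codimension one in (iii).

Moreover $B=B'/(y-x_2)$. If $T^2(B'/k,B')$ were zero, then
$\Hom(J',B')\to\Hom(J,B)$ would be surjective. Proposition \ref{tangent}(ii) for $B'$,
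together with Lemma \ref{subst}(ii), would then make $B$ unobstructed. So codimension
three cannot be replaced by codimension two in (iv).
\end{Example}

The second shows that even the Gorenstein case lies beyond the reach of Buchweitz's
theorem.

\begin{Example}\label{ex:pf}
Let $m\ge2$ and $s=2m+1$. Let $X$ be a generic alternating $s\times s$ matrix, with
signed submaximal Pfaffians $p_1,\dots,p_s$. Let $u,y_1,\dots,y_s$ be further variables,
and let $w$ be the column with entries $w_i=y_i^{m-1}$. The ideal
$I=(u,p_1,\dots,p_s)$ is licci of height $4$. For $\fa=(p_1-uw_1,\dots,p_s-uw_s)$, the
module $I/\fa$ is cyclic. Since $X$ presents the ideal $(p)$, one finds
\[
J=\fa:I=\fa+(Xw).
\]
Modulo $u$, this ideal defines a finite flat extension of $\gr_{(p)}k[X]$, and away from
$u=0$ it is a complete intersection of height $s$. Hence $J$ is an $s$-residual
intersection, and it is Gorenstein. By Theorem \ref{main}, it is unobstructed and has a
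Cohen--Macaulay conormal module.

The ideal $J$ is generated in degree $m$. The graded form of Theorem \ref{known}(iii),
see \cite[Proposition 5.3]{CNT}, shows that the last shift in its resolution is
$sm-(s-3)$. As this number is at most $(s-1)m$, the ideal $J$ is not licci at the origin
\cite[Corollary 5.13]{HU87}. For $m=2$ it defines the cone over the spinor tenfold.
Further Schubert varieties that arise as residual intersections are described in
\cite{FNTW}.
\end{Example}

\begin{thebibliography}{FNTW24}

\bibitem[BCV21]{BCV} W. Bruns, A. Conca and M. Varbaro, \emph{Castelnuovo--Mumford
regularity and powers}, in: Commutative Algebra (I. Peeva, ed.), Springer, 2021,
147--158.

\bibitem[BH98]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings}, revised
edition, Cambridge University Press, 1998.

\bibitem[BV88]{BV} W. Bruns and U. Vetter, \emph{Determinantal Rings}, Lecture Notes in
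Math. 1327, Springer, 1988.

\bibitem[Buc81]{Buc} R.-O. Buchweitz, \emph{Contributions \`a la th\'eorie des
singularit\'es}, Th\`ese, Universit\'e Paris VII, 1981.

\bibitem[CNT19]{CNT} M. Chardin, J. Na\'eliton and Q. H. Tran,
\emph{Cohen--Macaulayness and canonical module of residual intersections}, Trans. Amer.
Math. Soc. \textbf{372} (2019), 1601--1630.

\bibitem[FNTW24]{FNTW} S. A. Filippini, X. Ni, J. Torres and J. Weyman, \emph{Residual
intersections and Schubert varieties}, arXiv:2411.13481.

\bibitem[GNW25]{GNW} L. Guerrieri, X. Ni and J. Weyman, \emph{Generic models of licci
ideals parametrized by Schur functors}, arXiv:2506.09598.

\bibitem[Has12]{Has} S. H. Hassanzadeh, \emph{Cohen--Macaulay residual intersections
and their Castelnuovo--Mumford regularity}, Trans. Amer. Math. Soc. \textbf{364}
(2012), 6371--6394.

\bibitem[HV24]{HV} S. H. Hassanzadeh and K. Vasconcellos, \emph{Deformation of residual
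intersections}, arXiv:2405.12170.

\bibitem[Her80]{Her} J. Herzog, \emph{Deformationen von Cohen--Macaulay Algebren},
J. Reine Angew. Math. \textbf{318} (1980), 83--105.

\bibitem[HSV82]{HSV1} J. Herzog, A. Simis and W. V. Vasconcelos, \emph{Approximation
complexes of blowing-up rings}, J. Algebra \textbf{74} (1982), 466--493.

\bibitem[HSV83]{HSV2} J. Herzog, A. Simis and W. V. Vasconcelos, \emph{Koszul homology
and blowing-up rings}, in: Commutative Algebra (Trento, 1981), Dekker, 1983, 79--169.

\bibitem[Hun82]{Hun} C. Huneke, \emph{Linkage and the Koszul homology of ideals},
Amer. J. Math. \textbf{104} (1982), 1043--1062.

\bibitem[HU87]{HU87} C. Huneke and B. Ulrich, \emph{The structure of linkage}, Ann. of
Math. \textbf{126} (1987), 277--334.

\bibitem[HU88]{HU88} C. Huneke and B. Ulrich, \emph{Residual intersections}, J. Reine
Angew. Math. \textbf{390} (1988), 1--20.

\bibitem[Kle79]{Kl79} J. O. Kleppe, \emph{Deformations of graded algebras}, Math.
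Scand. \textbf{45} (1979), 205--231.

\bibitem[Kle07]{Kl07} J. O. Kleppe, \emph{Unobstructedness and dimension of families of
Gorenstein algebras}, arXiv:math/0703129.

\bibitem[Kle14]{Kl14} J. O. Kleppe, \emph{Deformations of modules of maximal grade and
the Hilbert scheme at determinantal schemes}, J. Algebra \textbf{407} (2014), 246--276.

\bibitem[KM84]{KM} A. Kustin and M. Miller, \emph{Deformation and linkage of Gorenstein
algebras}, Trans. Amer. Math. Soc. \textbf{284} (1984), 501--534.

\bibitem[LS67]{LS} S. Lichtenbaum and M. Schlessinger, \emph{The cotangent complex of a
morphism}, Trans. Amer. Math. Soc. \textbf{128} (1967), 41--70.

\bibitem[Mat89]{Mat} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge University
Press, 1989.

\bibitem[Pin74]{Pin} H. Pinkham, \emph{Deformations of algebraic varieties with $G_m$
action}, Ast\'erisque \textbf{20} (1974).

\end{thebibliography}

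\end{document}
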